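\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\textbf{Totally Odd Clique Immersions Beyond the Duchet--Meyniel Bound}\\[0.4em]
\large Maximum independent sets, nested networks, and shared linkages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Churchley's conjecture asserts that every graph of chromatic number at least $b$ contains an immersion of $K_b$ in which all paths have odd length. It would imply that such an immersion exists in every $n$-vertex graph with independence number $\alpha$ and $n\ge b\alpha$. We prove that $n\ge 1.693\,b\alpha$ suffices once $b$ exceeds an absolute constant, and that $n\ge(\sqrt3\,b+3)\alpha$ suffices for every $b$. Neither statement restricts $\alpha$.

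The first ingredient is a connectivity property of maximum independent sets. In a vertex set that is minimal subject to $n\ge h\alpha-d$, the edges meeting a maximum independent set form a bipartite network that links any $d$ outside vertices to any other $d$. Removing independent sets one after another gives nested networks, and parity is controlled because each network is bipartite. One network per branch vertex yields the coefficient $2$. To go below it, we let several branch vertices share a network and then iterate the resulting inequality.
\end{abstract}

\section{Introduction and main result}
All graphs are finite, simple and nonempty. An \emph{immersion} of $K_b$ in $G$ consists of $b$ distinct \emph{branch vertices} and pairwise edge-disjoint paths, one joining each pair of them. It is \emph{strong} if no branch vertex is internal to a path, and \emph{totally odd} if every path has odd length. Churchley~\cite{Churchley} conjectured that
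\begin{equation}\label{eq:conj}
\chi(G)\ge b\quad\Longrightarrow\quad G\text{ contains a totally odd immersion of }K_b.
\end{equation}
Without the parity condition, this is the conjecture of Abu-Khzam and Langston~\cite{AL}, whose strong form is due to Lescure and Meyniel~\cite{LM}.

Immersions were brought to bear on Albertson's conjecture by Fox, Pach, and Suk~\cite{FPS}. Cao and Mehat~\cite{CM} verified that conjecture for chromatic numbers at most $29$, using a Kempe-chain immersion of $K_b$ in every $b$-critical graph with a vertex of degree $b-1$. Their immersion is totally odd, since a bichromatic path between vertices of different colors has odd length. Albertson's conjecture has since been proved by Sadhu~\cite{Sadhu}; see also Hungerl\"ander~\cite{Hung}. The immersion conjectures remain open.

Since $\chi(G)\ge |V(G)|/\alpha(G)$, a basic test of these conjectures is to find the least coefficient $C$ for which $|V(G)|\ge Cb\,\alpha(G)$ forces the required copy of $K_b$. The predicted value is $1$. For minors, Duchet and Meyniel~\cite{DM} obtained the coefficient $2$, and Kawarabayashi and Song~\cite{KS} obtained it for odd minors. For immersions without parity conditions, see Bustamante, Quiroz, Stein, and Zamora~\cite{BQSZ}; the case $\alpha=2$ was settled by Dahlke~\cite{Dahlke} and, in the strong form, by Deng and Wu~\cite{DW}. Bustamante~\cite[Problem~2]{Bustamante} asked for a coefficient below $2$ for totally odd strong immersions in graphs of large independence number.

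We obtain such a coefficient for the totally odd immersions of~\eqref{eq:conj}. Put
\[
\lambda:=\sqrt{2+\frac{\sqrt3}{2}}=1.6929\ldots.
\]

\begin{theorem}[Main theorem]\label{thm:main}
For every $\varepsilon>0$ there is an integer $b_0$ such that, for all $b\ge b_0$ and every graph $G$,
\[
|V(G)|\ge(\lambda+\varepsilon)\,b\,\alpha(G)\quad\Longrightarrow\quad G\text{ contains a totally odd immersion of }K_b.
\]
For every $b\ge1$, the same conclusion holds if $|V(G)|\ge(\sqrt3\,b+3)\,\alpha(G)$.
\end{theorem}

The threshold $b_0$ depends only on $\varepsilon$, so $\alpha(G)$ may be arbitrarily large compared with $b$.

This is a partial result and does not settle~\eqref{eq:conj}. The coefficient exceeds $1$, and the hypothesis concerns the independence ratio rather than the chromatic number. Our immersions also need not be strong, so the theorem does not answer Bustamante's question as posed.

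\section{Preliminaries}
The only external result used in the proof is Menger's theorem, in the following form: for vertex sets $A$ and $B$ of a graph, the maximum number of disjoint $A$--$B$ paths equals the minimum size of a vertex set meeting all $A$--$B$ paths. An $A$--$B$ path meets $A$ only in its first vertex and $B$ only in its last, and it may consist of one vertex.

\subsection{Dense sets and networks}
For $U\subseteq V(G)$ write $\alpha(U)=\alpha(G[U])$. Given integers $h>d\ge0$, call a nonempty set $U$ \emph{$(h,d)$-dense} if
\begin{equation}\label{eq:dense}
|U|\ge h\,\alpha(U)-d.
\end{equation}
An $(h,d)$-dense clique has at least $h-d$ vertices.

\begin{lemma}[Change of parameters]\label{lem:change}
Suppose that $U$ is $(h,d)$-dense and is not a clique. If $h\ge h'>d'\ge0$ and $2h'-d'\le 2h-d$, then $U$ is $(h',d')$-dense.
\end{lemma}
\begin{proof}
We have $\alpha(U)\ge2$ and $h\,\alpha(U)-d=h(\alpha(U)-2)+(2h-d)$. Neither term increases when $(h,d)$ is replaced by $(h',d')$.
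\end{proof}

A \emph{network} is a pair $(U,I)$, where $I$ is a maximal independent set of $G[U]$. We write $W=U\setminus I$. The \emph{edges of the network} are the edges between $I$ and $W$. Its \emph{link graph} $\Gamma$ has vertex set $W$, and two vertices are adjacent in $\Gamma$ when they have a common neighbor in $I$. The network is \emph{$k$-robust} if deleting fewer than $k$ vertices from $\Gamma$ never leaves two or more components.

Taking a minimal set that satisfies a linear inequality with a negative constant term is Mader's device for finding highly connected subgraphs~\cite{Mader}. Here it is applied to the independence number.

\begin{lemma}[Minimal dense sets]\label{lem:minimal}
Let $U$ be an inclusion-minimal $(h,d)$-dense set that is not a clique, and let $I$ be a maximum independent set of $G[U]$. Then:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $G[U]$ has minimum degree at least $h$;
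\item the network $(U,I)$ is $(d+2)$-robust;
\item $W$ is nonempty, and it is $(h-1,d)$-dense if $h-1>d$.
\end{enumerate}
\end{lemma}
\begin{proof}
By minimality and integrality, every nonempty proper subset $X$ of $U$ satisfies
\begin{equation}\label{eq:proper}
|X|\le h\,\alpha(X)-d-1.
\end{equation}

Fix $v\in U$ and let $X=U\setminus N[v]$. If $X$ is empty, then $v$ has $|U|-1\ge 2h-d-1\ge h$ neighbors in $U$. Otherwise $\alpha(X)\le\alpha(U)-1$, and \eqref{eq:dense} and \eqref{eq:proper} give $|U\cap N[v]|\ge h+1$. This proves~(i).

For (ii), suppose that $W$ is partitioned into $S,X_1,X_2$, where $X_1$ and $X_2$ are nonempty and no edge of $\Gamma$ joins them. Put
\[
I_1=N(X_1)\cap I,\qquad I_2=I\setminus I_1,\qquad V_j=X_j\cup I_j\quad(j=1,2).
\]
There is no edge of $G$ between $V_1$ and $I_2$, and none between $V_2$ and $I_1$. Any independent subset of $V_j$ therefore remains independent when $I_{3-j}$ is added. As $I$ is maximum, $\alpha(V_j)\le |I_j|$. Applying \eqref{eq:proper} to $V_1$ and $V_2$ gives
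\[
|S|=|U|-|V_1|-|V_2|\ge h|I|-d-\bigl(h|I|-2d-2\bigr)=d+2.
\]

Finally, $W$ is nonempty by (i), and
\[
|W|=|U|-\alpha(U)\ge(h-1)\alpha(U)-d\ge(h-1)\alpha(W)-d.\qedhere
\]
\end{proof}

\subsection{Linkages}
A path of $\Gamma$ can be turned into a path of the network as follows. Pass to a shortest path with the same ends inside its vertex set, and then insert between each two consecutive vertices a common neighbor from $I$. The shortened path is induced in $\Gamma$, while the neighbors in $W$ of any vertex of $I$ form a clique of $\Gamma$. Hence the inserted vertices are distinct.

We call the result a \emph{lift}. It is a path of even length. Every network edge has an end in $W$, so lifts of vertex-disjoint paths are edge-disjoint.

\begin{lemma}[Linking two sets]\label{lem:link}
Let $(U,I)$ be a $k$-robust network, let $Z\subseteq W$, and let $A,B\subseteq W\setminus Z$ satisfy $|A|=|B|=m$ and $m+|Z|\le k$. Then $\Gamma-Z$ contains $m$ disjoint $A$--$B$ paths.
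\end{lemma}
\begin{proof}
Otherwise some set $S$ of fewer than $m$ vertices meets all $A$--$B$ paths of $\Gamma-Z$. A vertex of $A\setminus S$ and a vertex of $B\setminus S$ then lie in different components of $\Gamma-(S\cup Z)$, although $|S\cup Z|<k$.
\end{proof}

The next lemma lets us reserve edges at a vertex before knowing the destinations of its paths. Its proof is the standard rerouting across a minimum separator.

\begin{lemma}[Reserved edges]\label{lem:reserve}
Let $(U,I)$ be a $d$-robust network, let $x\in I$ have at least $d$ neighbors in $W$, and let $T\subseteq W$. There is a set $A\subseteq N(x)\cap W$ with $|A|\le|T|$ and the following property. For every $B\subseteq T$ with $|B|\le d$, the network contains odd paths from $x$ to the vertices of $B$, one for each, such that their first edges end in $A$ and no two share a vertex of $W$.
\end{lemma}
\begin{proof}
Put $N=N(x)\cap W$. Take a maximum family $\mathcal P$ of disjoint $N$--$T$ paths in $\Gamma$, and let $A$ be the set of their first vertices. Then $|A|\le|T|$. By Menger's theorem, some set $S$ meeting all $N$--$T$ paths consists of exactly one vertex from each member of $\mathcal P$.

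Given $B$, apply Lemma~\ref{lem:link} to $B$ and any $|B|$ vertices of $N$. We obtain disjoint paths starting in $N$ and ending at the vertices of $B$. For each such path $Q$, let $s$ be its last vertex in $S$. Replace the part of $Q$ up to $s$ by the part up to $s$ of the member of $\mathcal P$ through $s$.

A vertex following $s$ on $Q$ is joined to $T$ by a path avoiding $S$. Thus it is not in $N$, and it does not precede the vertex of $S$ on any member of $\mathcal P$. The new paths are consequently disjoint, start in $A$, and meet $N$ only at their first vertices. In particular, their lifts avoid $x$. Prepending $x$ to each lift gives the required odd paths.
\end{proof}

\section{\texorpdfstring{The coefficient $2$}{The coefficient 2}}
Using one network for each branch vertex gives the analogue of the Duchet--Meyniel bound. We include it as the starting point of the iteration and claim no novelty for the coefficient $2$; compare~\cite{Bustamante}.

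\begin{proposition}\label{prop:two}
Let $b\ge1$. If $|V(G)|>(2\alpha(G)-1)(b-1)$, then $G$ contains a totally odd strong immersion of $K_b$.
\end{proposition}
\begin{proof}
We use induction on $b$, the case $b=1$ being trivial. For $b\ge2$, the hypothesis says that $V(G)$ is $(2b-2,b-2)$-dense. Choose a minimal $(2b-2,b-2)$-dense set $U$. If $U$ is a clique, then $|U|\ge b$ and we are done.

Otherwise take a network $(U,I)$ as in Lemma~\ref{lem:minimal}. Then
\[
|W|>(2\alpha(U)-1)(b-1)-\alpha(U)\ge(2\alpha(W)-1)(b-2).
\]
By induction, $G[W]$ contains a totally odd strong immersion of $K_{b-1}$, with branch set $T$.

The network is $b$-robust, and any $x\in I$ has at least $2b-2$ neighbors in $W$. Lemma~\ref{lem:reserve}, with $d=b-1$ and $B=T$, joins $x$ to all of $T$ by edge-disjoint odd paths. These paths use no edge of $G[W]$. Each vertex of $T$ ends one of them and so lies on no other. Together with the old paths, which avoid $x$, they form the desired immersion.
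\end{proof}

\section{A shared-network extension lemma}
We next add branch vertices using networks whose robustness is smaller than the number of paths each new vertex needs. The remaining paths pass through networks shared by several new vertices. Menger's theorem does not let us prescribe which of these vertices reaches which destination. We therefore use the shared networks first, and finish each vertex in its own network.

\begin{lemma}[Extension]\label{lem:extend}
Let $1\le d\le c<b\le2d$ be integers. Let $(U_1,I_1),\ldots,(U_M,I_M)$ be $(d+1)$-robust networks, put $W_i=U_i\setminus I_i$, and suppose that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $U_i\subseteq W_{i+1}$ for $1\le i<M$;
\item $G[U_i]$ has minimum degree at least $c+d+i$ for $1\le i\le M$;
\item $G[W_1]$ contains a totally odd immersion of $K_c$;
\item $Md\ge\sum_{j=c+1}^{b}j$.
\end{enumerate}
Then $G[U_M]$ contains a totally odd immersion of $K_b$.
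\end{lemma}
\begin{proof}
By (i), the edge sets of the networks are pairwise disjoint and contain no edge of $G[W_1]$. Put $a=b-c$. Every term of the sum in (iv) exceeds $d$, so $a<M$.

Let $T$ be the branch set in (iii). For $1\le i\le a$, choose $x_i\in I_i$ and put
\[
T_i=T\cup\{x_1,\ldots,x_{i-1}\}\subseteq W_i,\qquad r_i=|T_i|-d=c+i-1-d.
\]
Thus $0\le r_i<d$. We must join each $x_i$ to every vertex of $T_i$.

Apply Lemma~\ref{lem:reserve} to $x_i$ and $T_i$ in the $i$th network, obtaining a set $A_i$. By (ii), the set
\[
F_i=(N(x_i)\cap W_i)\setminus A_i
\]
satisfies
\begin{equation}\label{eq:free}
|F_i|\ge(c+d+i)-(c+i-1)=d+1.
\end{equation}

Form a list containing, for $i=1,\ldots,a$ in order, one \emph{marker} of $x_i$ followed by $r_i$ \emph{requests} of $x_i$. By (iv), its length is
\[
\sum_{i=1}^{a}(c+i-d)\le(M-a)d.
\]
Cut the list into at most $M-a$ consecutive groups of at most $d$ items, and assign to the groups distinct networks with indices greater than $a$. We process the groups in order. For each request of $x_i$, we construct an odd path from $x_i$ to a vertex of $T_i$ not yet joined to $x_i$.

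Consider a group with $m\ge1$ requests, assigned to the $j$th network. Let $Z$ be the set of vertices $x_i$ having an item in the group, and let $p$ be the least index with $x_p\in Z$. Every member of $Z\setminus\{x_p\}$ has its marker in the group. None of its requests has therefore been processed, and
\begin{equation}\label{eq:group}
m+|Z|\le d+1.
\end{equation}
Also $W_p\cap Z=\varnothing$, because $W_p\subseteq W_i$ and $x_i\notin W_i$ for every $i\ge p$.

Go through the requests of the group in order. For a request of $x_i$, choose an \emph{entry} in $F_i\setminus Z$ that has not been used in this group or for an earlier request of $x_i$. When $i=p$, fewer than $r_p<d$ vertices of $F_p$ are excluded. When $i>p$, at most $m-1+|Z|\le d$ vertices are excluded. By \eqref{eq:free}, the choice is always possible. Let $E$ be the set of these $m$ entries.

At least $|T_p|-r_p=d\ge m$ vertices of $T_p$ have not yet been joined to $x_p$. Choose a set $B$ of $m$ of them. For every $x_i\in Z$, we have $B\subseteq T_i$, and no vertex of $B$ has yet been joined to $x_i$.

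The sets $E$, $B$ and $Z$ lie in $U_a\subseteq W_j$, and $Z$ is disjoint from $E\cup B$. By \eqref{eq:group} and Lemma~\ref{lem:link}, the link graph of the $j$th network contains $m$ disjoint $E$--$B$ paths avoiding $Z$. Lift them, and prepend $x_i$ to every lift that starts at an entry of $x_i$. The lifts have even length and avoid $Z$, so the results are odd paths. This serves all requests of the group.

After the last group, each $x_i$ has been joined to exactly $r_i$ vertices of $T_i$. By the choice of $A_i$, the $i$th network contains edge-disjoint odd paths from $x_i$ to the remaining $d$ vertices, with first edges ending in $A_i$.

It remains to check edge-disjointness. A network with index greater than $a$ is used only for the lifts of one group. For $i\le a$, the $i$th network is used for the last $d$ paths from $x_i$ and for the edges from $x_i$ to its entries. Those entries are distinct and lie outside $A_i$, so no edge is used twice. Adding the paths in (iii) completes the immersion.
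\end{proof}

\begin{remark}
The paths in a shared network avoid $Z$, but they may pass through other branch vertices. This is why Lemma~\ref{lem:extend} does not produce a strong immersion.
\end{remark}

\section{Iterating the extension}
Let $P(h,d,b)$ denote the following statement: for every graph $G$ and every $(h,d)$-dense set $U\subseteq V(G)$, the graph $G[U]$ contains a totally odd immersion of $K_b$. Proposition~\ref{prop:two} gives
\begin{equation}\label{eq:base}
P(2d,d,d)\qquad\text{for every }d\ge1.
\end{equation}

\begin{proposition}\label{prop:step}
Let $1\le d\le c\le b\le2d$ be integers, and put
\begin{equation}\label{eq:H}
H(b,c,d):=c+d+\left\lceil\frac{b(b+1)-c(c+1)}{2d}\right\rceil.
\end{equation}
Then $P(c+d,d,c)$ implies $P(H(b,c,d),d,b)$.
\end{proposition}
\begin{proof}
Write $H=H(b,c,d)$, and start with $h=H$ and an $(H,d)$-dense set. While $h>c+d$, replace the current set by a minimal $(h,d)$-dense subset $U$. If $U$ is a clique, stop. Otherwise record a network $(U,I)$ as in Lemma~\ref{lem:minimal}, replace $U$ by $U\setminus I$, and decrease $h$ by one. The new set is again $(h,d)$-dense.

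Suppose the process ends with $h=c'+d$, where $c'\ge c$. The final set contains a totally odd immersion of $K_{c'}$: either it is a clique with at least $c'$ vertices, or $c'=c$ and the hypothesis applies. We may therefore assume $c'<b$.

We have recorded $M=H-c'-d$ networks. Number them in reverse order of construction. Lemma~\ref{lem:minimal} shows that they are $(d+1)$-robust and satisfy conditions (i) and (ii) of Lemma~\ref{lem:extend}, with $c'$ in place of $c$. Since $c\ge d$,
\[
Md\ge\sum_{j=c+1}^{b}j-(c'-c)d\ge\sum_{j=c'+1}^{b}j>0.
\]
Thus $M\ge1$ and (iv) holds. The final set lies in $W_1$, which gives (iii). Lemma~\ref{lem:extend} now applies.
\end{proof}

Define
\[
\kappa(x)=1+2x-x^2,\qquad \xi=\frac{1+\sqrt3}{2}.
\]
Then $2\xi-2=1/\xi$, $\kappa(\xi)=\xi^2$, and $\lambda^2=\xi^2+1$. If $1\le x\le\xi$ and $\lfloor xd\rfloor\le b\le2d$, then \eqref{eq:H} gives
\begin{equation}\label{eq:asym}
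2H(b,\lfloor xd\rfloor,d)=\frac{b^2}{d}+(\kappa(x)+1)d+O(1),
\end{equation}
with an absolute implied constant.

Call $x\in[1,\xi)$ \emph{admissible} if $P(\lfloor xd\rfloor+d,d,\lfloor xd\rfloor)$ holds for all sufficiently large integers $d$.

\begin{lemma}\label{lem:admissible}
There are admissible numbers arbitrarily close to $\xi$.
\end{lemma}
\begin{proof}
The number $1$ is admissible by \eqref{eq:base}. For $x\in[1,\xi)$, put $z=\xi-x$ and
\[
g(x)=\frac{\xi}{1+z/\xi-z^2}.
\]
Since $0<z<1/\xi$, we have
\[
\xi>g(x)>\frac{\xi}{1+z/\xi}>\xi-z=x.
\]
Moreover $\kappa(x)=\xi^2+z/\xi-z^2$, and hence
\begin{equation}\label{eq:g}
\xi+\frac{\kappa(x)}{\xi}=2+\frac1{g(x)}.
\end{equation}

We claim that if $x$ is admissible, then so is every $y$ with $1\le y<g(x)$. Let $d$ be large, and put
\[
b=\lfloor yd\rfloor,\qquad d'=\lceil b/\xi\rceil,\qquad c=\lfloor xd'\rfloor,\qquad H=H(b,c,d').
\]
Because $x,y<\xi<2$, for large $d$ we have $d'\le d$ and $d'\le c\le b\le2d'$. Admissibility of $x$ and Proposition~\ref{prop:step} give $P(H,d',b)$. By \eqref{eq:asym} and \eqref{eq:g},
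\[
2H-d'=2b+\frac{b}{g(x)}+O(1)\le2b+d,
\]
where the inequality holds for large $d$ because $y<g(x)$. As $d'\le d$, it follows that $H\le b+d$.

Now let $U$ be $(b+d,d)$-dense. If $U$ is a clique, then $|U|\ge b$. If not, Lemma~\ref{lem:change} shows that $U$ is $(H,d')$-dense. In both cases $G[U]$ contains a totally odd immersion of $K_b$. This proves the claim.

Let $x^*$ be the supremum of the admissible numbers. If $x^*<\xi$, then $g(x^*)>x^*$, and by continuity some admissible $x$ satisfies $g(x)>x^*$. The claim then gives an admissible number greater than $x^*$, a contradiction.
\end{proof}

\section{Completion of the proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\varepsilon>0$. By Lemma~\ref{lem:admissible}, there is an admissible $x$ with
\[
\kappa(x)+1\le\lambda^2+\lambda\varepsilon.
\]
For large $b$, put $d=\lceil b/\lambda\rceil$, $c=\lfloor xd\rfloor$ and $H=H(b,c,d)$. Since $1\le x<\lambda<2$, we have $d\le c\le b\le2d$. Proposition~\ref{prop:step} gives $P(H,d,b)$, and \eqref{eq:asym} gives
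\[
H\le\left(\lambda+\frac\varepsilon2\right)b+O(1)\le(\lambda+\varepsilon)b.
\]
All these statements hold once $b$ exceeds a threshold depending only on $\varepsilon$. If $|V(G)|\ge(\lambda+\varepsilon)b\,\alpha(G)$, then $V(G)$ is $(H,d)$-dense, and the first assertion follows.

For the second, let $b\ge1$ and put $c=d=\lceil b/\sqrt3\,\rceil$. Then $d\le b\le2d$. By \eqref{eq:base} and Proposition~\ref{prop:step}, $P(H,d,b)$ holds for
\[
H=H(b,d,d)\le\frac{3d}{2}+\frac{b^2}{2d}+\frac{b}{2d}+\frac12
\le\sqrt3\,b+2+\frac{\sqrt3}{2}<\sqrt3\,b+3.
\]
The hypothesis again makes $V(G)$ an $(H,d)$-dense set.
\end{proof}

\section*{Statement on generative AI use}
This paper was written by a large language model. Its proofs have not been refereed or formally verified.

\end{document}
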